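# Exact Size and Replica Symmetry Breaking for a Self-Repelling Polymer in Random Media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a polymer with excluded volume $v$ in a quenched Gaussian medium of strength $g$, held in a large volume $V$ by a weak harmonic potential. For $v=0$, Goldschmidt's Gaussian replica calculation gives a chain size $R\sim(g\ln V)^{-1/(4-d)}$. We solve the problem rigorously for $d\le3$ and $v\ge0$, in a limit where the range of the interactions is small compared with $R$ and short-distance fluctuations are weak. A localized chain of length $L$ forms one globule, shaped by the ground state of the cubic Schrödinger equation. Its size solves $aR^{-(4-d)/2}+vLR^{-d/2}=\sqrt{2gS}$, where $S\simeq\ln V$ and $a$ is an explicit constant. For $v=0$ this proves the earlier law and corrects its amplitude. In three dimensions any fixed $0<v<g$ changes the law to $R\sim(\ln V)^{-1/3}$. We locate the localization transition for $d=2,3$. We also prove that one-step replica symmetry breaking is exact, with breaking point $m=v/g+aR^{d-2}/(gL)$.

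## I. Introduction

The size of a flexible chain in a frozen random environment has been debated since Edwards and Muthukumar [1] predicted $R\sim g^{-1/(4-d)}$ for an ideal chain. Cates and Ball [2] argued that the chain settles in the deepest available well, so that $g$ should be replaced by $g\ln V$. Goldschmidt [3] obtained this logarithm from a Gaussian variational calculation with one-step replica symmetry breaking (RSB), using a harmonic potential to set the volume. The variational approach was pursued in Refs. [4,5].

The argument of Cates and Ball is easily extended to a chain that repels itself. Among $e^S$ independent regions of size $R$, the lowest mean potential is about $-\sqrt{2gS/R^d}$. Adding the confinement entropy and the excluded volume energy gives

$$F(R)=\frac{\kappa L}{R^2}+\frac{vL^2}{2R^d}-L\sqrt{\frac{2gS}{R^d}}. \tag{1.1}$$

Flory estimates for self-avoiding chains in disorder go back to Refs. [6]. Goldschmidt and Shiferaw [7] used them to predict that a very long chain forms a string of blobs and delocalizes when $v$ is large. Such estimates do not determine the constant $\kappa$, the shape of the chain, or the structure of the Gibbs state. The Gaussian approximation gives answers for $v=0$, but with no control of its error.

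The rigorous results closest to ours concern $v=0$, where the problem is that of a Schrödinger operator. Its lowest eigenvalues in a large box, and the associated partition sums, have the asymptotics suggested by optimal fluctuation theory [8]. This is known for white noise [9] and for noise with a shrinking correlation length [10]. For $d=1$, the shape of the low-lying states and limit laws for the partition sum are also known [11]. The spectral method is not available when $v>0$. A self-repelling walk has been treated rigorously in a Pareto potential [12], where isolated high sites dominate.

We show here that Eq. (1.1), with the right constant, is asymptotically exact. We then derive the density profile, the correlation function and the full distribution of replica overlaps. The main difficulty is that the last two terms of Eq. (1.1) can be much larger than the first, while the first alone selects the shape. All errors must therefore be small compared with $L/R^2$.

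We take $d\in\{1,2,3\}$ and set $k_BT$ and the chain stiffness equal to one. The Hamiltonian is

$$H=\int_0^Ldu\left[\frac12\dot{\mathbf r}^2+\frac\mu2\mathbf r^2+U(\mathbf r)\right]+\frac v2\int_0^L\!\!\int_0^Ldu\,du'\,\delta_\xi(\mathbf r(u)-\mathbf r(u')). \tag{1.2}$$

The potential $U$ is a centered Gaussian field with covariance $g\delta_\xi$. Here $\delta_\xi=\phi_\xi*\phi_\xi$, and $\phi_\xi$ is the Gaussian density of variance $\xi^2$ per coordinate. Both ends of the chain are free. Thus the partition sum $Z$ is an integral over Wiener measure, with the starting point integrated against $L^{-d/2}dx$. We write $\langle\cdot\rangle$ for the thermal average and $\mathbb E$ for the average over the medium.

The center of mass has a volume $V=(\mu L)^{-d/2}$ available to it, and we put

$$S=\ln\frac{V}{L^{d/2}}=\frac d2\ln\frac1{\mu L^2}.$$

The observables are the monomer density and the correlation function,

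$$\rho(x)=\frac1L\int_0^L\phi_\xi(x-\mathbf r(u))\,du,\qquad 
\mathcal C(\ell)=\frac1{d(L-\ell)}\int_0^{L-\ell}\big\langle|\mathbf r(u+\ell)-\mathbf r(u)|^2\big\rangle\,du .$$

To describe the globule, let $\|\cdot\|$ be the $L^2$ norm and $K(\psi)=\frac12\|\nabla\psi\|^2$. Let $q$ be the positive radial minimizer of $K$ subject to $\int q^2=\int q^4=1$. Put $\kappa=K(q)$ and $a=4\kappa/d$. We use the following standard facts [13]. First,

$$K(\psi)\ge\kappa\|\psi^2\|^{4/d}\quad\text{if }\|\psi\|=1,\qquad \tfrac12\nabla^2q+aq^3=(a-\kappa)q. \tag{1.3}$$

Second, $q$ is smooth and decays exponentially, and $\nabla q/q$ is bounded. Third, if $\|\psi_n\|=1$, $\|\psi_n^2\|\to1$ and $K(\psi_n)\to\kappa$, then suitable translates of $|\psi_n|$ converge to $q$ in $H^1$.

Let $\mathcal N_d$ be the squared norm of the positive decaying solution of $\nabla^2\chi-\chi+\chi^3=0$. Rescaling $\chi$ gives

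$$a=\frac2{4-d}\left[\frac{(4-d)\mathcal N_d}4\right]^{2/d}.$$

The known values $\mathcal N_d=4,\ 11.70,\ 18.9$ give $a=6$ for $d=1$, $a\approx5.85$ for $d=2$, and $a\approx5.63$ for $d=3$.

Define $R$ as the minimizer of Eq. (1.1), which is the unique solution of

$$aR^{-(4-d)/2}+vLR^{-d/2}=\sqrt{2gS}. \tag{1.4}$$

Define also

$$m=\frac vg+\frac{aR^{d-2}}{gL},\qquad 
m_c=\begin{cases}1,&d=1,2,\\[2pt] \frac14\big(1+\sqrt{1+8v/g}\,\big),&d=3.\end{cases} \tag{1.5}$$

We consider any sequence of parameters $(L,g,v,\mu,\xi)$, with $S>0$, along which $m$ is bounded and

$$\xi/R\to0,\qquad \epsilon^2\equiv gR^{4-d}\,G\ln N\to0. \tag{1.6}$$

Here $N=2+L/(R\xi)$, and $G=1,\ \ln(R/\xi),\ R/\xi$ for $d=1,2,3$. The second condition says that the self-energy of a monomer is small compared with $1/R^2$.

**Theorem.** *The following limits hold in probability, under the joint law of the medium and the chain.*

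*(A) Suppose $\limsup m/m_c<1$. Then:*

1. *$\ln Z=-F(R)+o(L/R^2)$.*
2. *$\inf_z\int\big|\rho(x)-R^{-d}q^2((x-z)/R)\big|\,dx\to0$.*
3. *For every fixed $s>0$, $\mathcal C(sR^2)/R^2\to\Gamma(s)$. Here $\Gamma(s)$ is the mean of $|X_s-X_0|^2/d$ for the stationary diffusion with generator $\frac12\nabla^2+\nabla\ln q\cdot\nabla$. Its plateau is $\Gamma(\infty)=\frac2d\int x^2q^2$.*
4. *The overlap $Q_{12}=R^d\int\rho_1\rho_2$ of two independent chains in the same medium concentrates on $\{0,1\}$. If $m\to m_0$, the partition of any number of such chains into groups of overlap one converges in law to the Chinese restaurant process with parameters $(m_0,0)$. In particular, two chains share a globule with limiting probability $1-m_0$.*

*(B) Suppose $d=2,3$ and $\liminf m/m_c>1$. Then $\ln Z=S+o(L/R^2)$, $R^d\int\rho^2\to0$, and $\mathcal C(sR^2)/R^2\to s$ for every fixed $s$.*

For $v=0$, the result of Ref. [3] is exactly Eq. (1.4) with $a$ replaced by $2\pi$, the value for a Gaussian trial function. In its notation $R^2=2\pi/\sqrt\lambda$, and its breaking point $x_c$ is our $m$. The theorem confirms the exponent found there and supplies the true amplitude and shape.

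For $d=3$, with $g,v,L$ fixed and $\mu\to0$, we obtain

$$R\simeq\frac{a^2}{2gS}\quad(v=0),\qquad R\simeq\left(\frac{v^2L^2}{2gS}\right)^{1/3}\quad(0<v<g). \tag{1.7}$$

With $\xi=S^{-\alpha}$, Eq. (1.6) holds for $1<\alpha<2$ in the first case and for $\frac13<\alpha<\frac23$ in the second. For $v>g$ no such globule forms. One may equally keep $\xi$ fixed and take weak couplings.

For $d=2$, with $g,v,L$ fixed, $R=(a+vL)/\sqrt{2gS}$ and the transition is at $(g-v)L=a$. The allowed cutoffs are $e^{-o(\sqrt S)}\le\xi\ll S^{-1/2}$. The transition point agrees with the critical exponential moment of planar Brownian self-intersection local time [14].

## II. The variational calculation

We measure distances in units of $R$ and contour lengths in units of $R^2$. From now on $g,v,\mu,\xi$ stand for $gR^{4-d},vR^{4-d},\mu R^4,\xi/R$, and the chain length is $T=L/R^2$. The numbers $S,m,N,\epsilon$ are unchanged, and Eqs. (1.4) and (1.5) become

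$$\sqrt{2gS}=a+vT=mgT,\qquad S=\tfrac12m^2gT^2. \tag{2.1}$$

We write $C,c$ for positive constants that do not vary along the sequence. Equations (1.6) and (2.1) imply

$$g\to0,\quad gT\ge c,\quad v\le Cg,\quad m\ge1/N,\quad \ln N\le C\epsilon^2mT\le C\epsilon^2\min(T,S). \tag{2.2}$$

In particular $T\to\infty$, and powers of $N$ are $e^{o(T)}$. We may therefore drop the normalization $T^{-d/2}$ of $Z$.

Write $U=-\sqrt g\,\phi_\xi*W$, with $W$ a white noise, and put $y=\|\rho\|\le N^{3/2}$. The Boltzmann weight relative to Wiener measure is

$$\exp\Big[\sqrt g\,TW(\rho)-\tfrac12vT^2y^2-\tfrac\mu2\int\mathbf r^2du\Big]. \tag{2.3}$$

Let $P$ and $E$ denote Wiener probability and expectation, with the start uniform in a unit cube unless stated otherwise. For a translation-invariant set $\mathcal A$ of paths, $Z(\mathcal A)$ is the partition sum restricted to $\mathcal A$. We abbreviate "with probability tending to one over the medium" by "whp". A set is *negligible* if whp its thermal probability is at most $e^{-cT}$. Finally, $\mathcal D$ is the set of paths of diameter at most $D=N^3$.

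**The cost of a conformation.** Two estimates are proved in the Appendix. The first bounds the effect of a typical medium: for $\sigma>0$,

$$\mathbb E\ln E\big[e^{\sigma TW(\rho)};\mathcal D\big]\le C\ln N+CT\big(\sigma\sqrt{G\ln N}+\sigma^2G\ln N\big). \tag{2.4}$$

The second is a finite-length form of the Donsker–Varadhan bound [15]. For $\mathcal A\subset\mathcal D$,

$$\ln P(\mathcal A)\le-(1-\sqrt\epsilon)\,T\inf_{\mathcal A}J+C\sqrt\epsilon\,T,\qquad 
J(\rho)=\inf_{\|\psi\|=1}\Big[K(\psi)+\frac{\|\rho-\phi_\xi*\psi^2\|^2}{2\epsilon}\Big]. \tag{2.5}$$

The functional $J$ has three properties.

* (J1) $J\ge\kappa y^{4/d}-o(1)$, uniformly for bounded $y$.
* (J2) $J\ge cy^{4/3}$ for $y\ge1$.
* (J3) For each $\gamma>0$ there are $\delta,c>0$ such that, far enough along the sequence, $|y-1|\le\delta$ and $\inf_z\|\rho-q^2(\cdot-z)\|\ge\gamma$ imply $J\ge\kappa+c$.

For (J1), a bounded value of the bracket in Eq. (2.5) forces $\|\psi^2\|\ge\|\phi_\xi*\psi^2\|\ge y-C\sqrt\epsilon$, and Eq. (1.3) applies. For (J2), either $\|\psi^2\|\ge y/2$, or the second term of the bracket is at least $y^2/8\epsilon$.

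If (J3) failed, there would be a subsequence with $y\to1$, $\limsup K(\psi)\le\kappa$ and $\|\rho-\phi_\xi*\psi^2\|\to0$. Then $\|\psi^2\|\to1$ and $K(\psi)\to\kappa$ by Eq. (1.3). Translates of $\psi^2$, and hence of $\rho$, would converge to $q^2$ in $L^2$, a contradiction.

**Upper bound.** Let $Z_b$ be the partition sum with $W$ replaced by $bW$, where $\frac12\le b\le2$. Divide $\mathcal A\subset\mathcal D$ into at most $N^9$ shells $\mathcal A_j$, on which $y_j-N^{-7}\le y\le y_j$. The repulsion in Eq. (2.3) varies by $o(1)$ within a shell. For paths starting in the unit cube centered at $n\in\mathbb Z^d$, put

$$X_n=\ln E\big[e^{b\sqrt g\,TW(\rho)};\mathcal A_j\big].$$

Apply Hölder's inequality with exponents $1/(1-\epsilon)$ and $1/\epsilon$, and then Eq. (2.4) with $\sigma=b\sqrt g/\epsilon$. This gives

$$\mathbb EX_n\le(1-\epsilon)\ln P(\mathcal A_j)+C\epsilon T. \tag{2.6}$$

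Shifting $W$ by $h\in L^2$ changes $X_n$ by at most $b\sqrt g\,Ty_j\|h\|$. Gaussian concentration [16] therefore gives

$$\mathbb Ee^{tX_n}\le\exp\big[t\,\mathbb EX_n+\tfrac12t^2b^2gT^2y_j^2\big].$$

The harmonic energy of these paths is at least $\tau_n=\frac12\mu T(|n|-2D)_+^2$. For $N^{-3}\le t\le1$,

$$\sum_ne^{-t\tau_n}\le C\big[D+(t\mu T)^{-1/2}\big]^d\le e^SN^C.$$

We now use $(\sum x_n)^t\le\sum x_n^t$ and Markov's inequality. With probability at least $1-N^{-10}$,

$$\ln\sum_ne^{X_n-\tau_n}\le\frac{S+C\ln N}t+\frac t2b^2gT^2y_j^2+\sup_n\mathbb EX_n. \tag{2.7}$$

Choose $t=\min(1,m/by_j)$. By Eq. (2.2), $(\ln N)/t\le C\epsilon^2T(1+y_j)$. Summing over the shells, we find that whp

$$\ln Z_b(\mathcal A)\le\max_j\Big\{\Psi(by_j)-\tfrac12vT^2y_j^2+(1-\epsilon)\ln P(\mathcal A_j)+C\epsilon T(1+y_j)\Big\}, \tag{2.8}$$

where

$$\Psi(y)=\begin{cases}mgT^2y,&y\ge m,\\ S+\frac12gT^2y^2,&y\le m.\end{cases}$$

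This is the free energy of a random energy model [17] with $e^S$ levels.

Paths outside $\mathcal D$ are bounded by averaging over the medium. The average of Eq. (2.3) contributes a factor of at most $e^{CN^3}$. The integral over the starting point is at most $(2\pi/\mu T)^{d/2}\le e^{CN^2}$. Also $P(\mathcal D^c)\le e^{-cD^2/T}$. Hence

$$\mathbb EZ(\mathcal D^c)\le e^{-cN^5}. \tag{2.9}$$

By the Cauchy–Schwarz inequality, the same bound holds with any fixed power of the diameter inserted.

**Maximization.** Define

$$f(y)=\frac{\Psi(y)}T-\frac12vTy^2-\kappa y^{4/d},\qquad f_*=\frac12vT+a-\kappa .$$

In the original units $Tf_*=-F(R)$ and $Tf(0)=S$. For $b=1$ and bounded $y_j$, Eq. (2.5) and (J1) show that the braces in Eq. (2.8) are at most $Tf(y_j)+o(T)$. For $y_j$ above a large constant, (J2) bounds them by

$$T\big[\tfrac12vT+(a+1)y_j-cy_j^{4/3}\big]\le T(f_*-1).$$

It remains to study $f$. By Eq. (2.1),

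$$f(y)=f_*-\tfrac12vT(y-1)^2-\big[\kappa y^{4/d}-\kappa-a(y-1)\big]\qquad(y\ge m), \tag{2.10}$$

$$f(y)=f(0)+\tfrac12(g-v)Ty^2-\kappa y^{4/d}\qquad(y\le m). \tag{2.11}$$

The square bracket in Eq. (2.10) is strictly convex, with minimum zero at $y=1$. A direct calculation gives

$$f_*-f(0)=\frac{a+vT}2\,(m_c-m)\times\begin{cases}1,&d=2,\\[2pt] \dfrac{2m+2m_c-1}{2m},&d=3.\end{cases} \tag{2.12}$$

For $d=3$ we used $2m_c^2-m_c=v/g$. The last factor is at least one, because $m_c\ge\frac12$.

In case (A) we have $m\le1-c$. For $d=3$ this is because $v/g<m<m_c$ forces $v<g$, and hence $m_c<1$. Equation (2.10) then gives $f(m)\le f_*-c$. For $d=2,3$, the function (2.11) is convex in $y^2$, and $f(0)\le f_*-c$ by Eq. (2.12). For $d=1$ it is increasing on $[0,m]$, because $(g-v)T\ge a$. In every dimension, therefore,

$$\max f=f_*,\qquad \sup_{|y-1|\ge\delta}f\le f_*-c(\delta). \tag{2.13}$$

In case (B), Eqs. (2.10) and (2.12) give $f\le f_*\le f(0)-c$ for $y\ge m$. Convexity gives $f(y)\le f(0)-cy^2/m^2$ for $y\le m$. Thus

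$$\max f=f(0),\qquad \sup_{y\ge\delta}f\le f(0)-c(\delta). \tag{2.14}$$

**Lower bound in case (A).** Choose a normalized dilation $\tilde q$ of $q$ such that $p=\phi_\xi*\tilde q^2$ has norm exactly one. Since $\xi\to0$, the dilation factor tends to one, and $K(\tilde q)\to\kappa$. Write $p_z=p(\cdot-z)$.

As a trial measure, take the stationary diffusion with invariant density $\tilde q^2(\cdot-z)$. Its entropy relative to Wiener measure with the same initial law is $TK(\tilde q)$. The mean of $\rho$ is $p_z$. We show in the Appendix that the mean of $y^2$ is at most $1+CG/T$. If $|z|\le(\mu T)^{-1/2}$, the mean harmonic energy is bounded. Since $\tilde q^2$ is bounded, Jensen's inequality gives, for every such $z$,

$$\ln Z\ge\sqrt g\,TW(p_z)-\tfrac12vT^2-CvGT-TK(\tilde q)-C. \tag{2.15}$$

Let $z$ range over the points of $D\mathbb Z^d$ in this ball. Their number is $e^{S+O(\ln N)}$. The restrictions of the $p_z$ to cubes of side $D$ centered at $z$ have disjoint supports, so they give independent Gaussian variables. The remainders have norm at most $e^{-cD}$, and their contribution is uniformly negligible. The usual estimate for a Gaussian maximum gives, whp,

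$$\max_zW(p_z)\ge\sqrt{2S}-C(\ln N)/\sqrt S .$$

After multiplication by $\sqrt g\,T$, the error is $C(\ln N)/m=o(T)$. Also $vG\le C\epsilon^2$. Hence $\ln Z\ge Tf_*-o(T)$.

**Lower bound in case (B).** Take as trial measure a free chain started uniformly in the ball of radius $(\mu T)^{-1/2}$, whose volume is at least $ce^S$. The mean of $\rho$ has squared norm at most $Ce^{-S}$. The mean potential energy is therefore a centered Gaussian variable of variance at most $CT^2e^{-S}\to0$. The mean harmonic energy is bounded. The mean repulsion is at most

$$vT\int_0^T[2\pi(2\xi^2+u)]^{-d/2}du\le CvTG\ln N=o(T).$$

Jensen's inequality gives $\ln Z\ge S-o(T)$ whp.

The upper and lower bounds match, which proves both formulas for $\ln Z$. Equations (2.9) and (2.13) also show that in case (A) the complement of

$$\mathcal G_\delta=\mathcal D\cap\{|y-1|\le\delta\}$$

is negligible for every $\delta>0$. In case (B), Eq. (2.14) shows that the complement of $\mathcal D\cap\{y\le\delta\}$ is negligible. This proves the statement on $\int\rho^2$.

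**The density profile.** In case (A), for small $\delta$ and $\mathcal A\subset\mathcal G_\delta$, Eqs. (2.8) and (2.10) give whp

$$\ln Z(\mathcal A)\le T(f_*+\kappa+a\delta)+(1-\epsilon)\ln P(\mathcal A)+o(T). \tag{2.16}$$

Suppose a subset of $\mathcal D$ has $P(\mathcal A\cap\mathcal G_\delta)\le e^{-T(\kappa+c)}$ for all small $\delta$, with $c$ independent of $\delta$. Taking $a\delta<c$ in Eq. (2.16) shows that it is negligible.

By Eq. (2.5) and (J3), this applies to the paths with $\inf_z\|\rho-q^2(\cdot-z)\|\ge\gamma$, for any $\gamma>0$. Both $\rho$ and $q^2$ are probability densities, so closeness to $q^2$ in $L^2$ implies closeness in $L^1$. This proves (A2).

**The correlation function.** Fix $s$ and put

$$\Delta=\frac1{d(T-s)}\int_0^{T-s}|\mathbf r(u+s)-\mathbf r(u)|^2du .$$

Consider a diffusion with drift bounded by $C_0$. Let $\Phi(x)$ be the mean of $|\mathbf r(s)-\mathbf r(0)|^2/d$ when it starts at $x$. We claim that, for $0<\gamma\le1$ and any starting point,

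$$\mathrm{Prob}\left(\Big|\Delta-\frac1{T-s}\int_0^{T-s}\Phi(\mathbf r(u))\,du\Big|\ge\gamma\right)\le2e^{-c\gamma^2T}, \tag{2.17}$$

where $c$ depends only on $C_0$, $s$ and $d$.

Indeed, given the path up to $u$, the variable $M_u=|\mathbf r(u+s)-\mathbf r(u)|^2/d-\Phi(\mathbf r(u))$ has mean zero and uniformly exponential tails. The conditional mean of $e^{tM_u}$ is thus at most $e^{Ct^2}$ for small $|t|$. Iterate this along $u_0,u_0+s,u_0+2s,\dots$, and average over $u_0\in[0,s)$ by Jensen's inequality. Markov's inequality then gives Eq. (2.17).

In case (B), take zero drift, so that $\Phi=s$. On $\{y\le\delta\}$ we have $\Psi(y)-\frac12vT^2y^2\le S+\kappa\delta^{4/d}T$. Equations (2.8) and (2.17), with $\delta$ small, show that $\{|\Delta-s|>\gamma\}$ is negligible.

In case (A), put $\psi=q+\zeta$ with a constant $\zeta>0$, and take the drift $\nabla\psi/\psi$. This drift is bounded uniformly in $\zeta$. By Girsanov's formula, the density of Wiener measure with respect to this diffusion is

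$$\frac{\psi(\mathbf r(0))}{\psi(\mathbf r(T))}\exp\int_0^Tw(\mathbf r(u))\,du,\qquad w=\frac{\nabla^2\psi}{2\psi}. \tag{2.18}$$

For fixed $\zeta$, the prefactor is bounded, and $w$ and $\Phi$ are bounded and Lipschitz. As $\zeta\to0$, dominated convergence gives $\int wq^2\to-\kappa$ and $\int\Phi q^2\to\Gamma(s)$.

Given $\gamma$, let $c_1$ be the rate in Eq. (2.17) for a deviation $\gamma/2$. Choose $\zeta$ small, and then $\gamma'$ small. On paths with $\|\rho-q^2\|\le2\gamma'$, the time average of $w$ is then at most $-\kappa+c_1/2$, and that of $\Phi$ is within $\gamma/2$ of $\Gamma(s)$. Equations (2.17) and (2.18) give

$$P\big(\|\rho-q^2\|\le2\gamma',\ |\Delta-\Gamma(s)|>\gamma\big)\le Ce^{-T(\kappa+c_1/2)}.$$

The same bound holds for each translate of $q$. For paths in $\mathcal D$, a grid of $N^C$ translates covers the event $\inf_z\|\rho-q^2(\cdot-z)\|\le\gamma'$. The complement of that event is negligible. By Eq. (2.16), $\{|\Delta-\Gamma(s)|>\gamma\}$ is therefore negligible.

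Finally, $\Delta\le D^2=e^{o(T)}$ on $\mathcal D$, and Eq. (2.9) controls the contribution of $\mathcal D^c$. Hence $\langle\Delta\rangle$ converges as well, in both cases. The value of $\Gamma(\infty)$ follows from the spectral gap noted in the Appendix. This proves (A3) and completes (B).

## III. Replica symmetry breaking

So far $m$ has appeared only as the best exponent in Eq. (2.7). We now show that it is Parisi's breaking point. Throughout this section we are in case (A). Replicas are independent samples from the same Gibbs measure, and $Q_{ij}=\int\rho_i\rho_j$.

**The overlap takes two values.** Consider two paths in $\mathcal G_\delta$. If their starting points are more than $3D$ apart, the paths are at least $D$ apart and $Q_{12}=o(1)$. In all cases $Q_{12}\le(1+\delta)^2$. We must exclude nearby pairs with $Q_{12}\le1-\gamma$.

Repeat the derivation of Eq. (2.7) for such pairs. Each starting cube of the first path allows at most $N^C$ cubes for the second, and we keep only the harmonic energy of the first. The pair couples to the medium through $W(\rho_1+\rho_2)$, and

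$$\|\rho_1+\rho_2\|^2\le\omega^2\equiv2(1+\delta)^2+2(1-\gamma).$$

Thus $\omega$ replaces $by_j$ in the concentration bound. To bound the mean of $X$, drop the constraint on $Q_{12}$, so that the path integral factorizes. Equations (2.5), (2.6) and (J1) give

$$\mathbb EX\le-2\kappa(1-\delta)^{4/d}T+o(T).$$

Take $t=m/2$. Whp, the restricted two-replica partition sum $Z^{(2)}$ satisfies

$$\begin{aligned}\ln Z^{(2)}&\le mgT^2\Big(1+\frac{\omega^2}4\Big)-vT^2(1-\delta)^2-2\kappa(1-\delta)^{4/d}T+o(T)\\&\le2Tf_*-\Big(\frac\gamma2-C\delta\Big)mgT^2+o(T).\end{aligned} \tag{3.1}$$

Here we used $mgT=a+vT$. Since $mgT^2\ge aT$, these pairs are negligible when $\delta$ is small compared with $\gamma$. Hence $Q_{12}$ concentrates on $\{0,1\}$, while $Q_{11}\to1$.

**The depth of the occupied well.** Put $\mathcal E=W(\rho)/(\sqrt g\,T)$. Take $b=1\pm\delta$, with $\delta$ so small that $(1-\delta)^2>m$. On $\mathcal G_\delta$ we then have $\Psi(by)=\Psi(y)+(b-1)mgT^2y$. Equation (2.8) gives whp

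$$\ln Z_{1\pm\delta}(\mathcal G_\delta)\le Tf_*\pm\delta\,mgT^2+\delta^2mgT^2+o(T).$$

The ratio $Z_{1\pm\delta}(\mathcal G_\delta)/Z$ is the thermal average of $e^{\pm\delta gT^2\mathcal E}$ over $\mathcal G_\delta$. Markov's inequality therefore gives

$$\big\langle 1_{\mathcal G_\delta}\,1_{\{|\mathcal E-m|>2\delta m\}}\big\rangle\le2e^{-\delta^2mgT^2+o(T)}. \tag{3.2}$$

Thus $\mathcal E-m\to0$ in probability.

**The distribution of overlaps.** The remaining step follows the idea of Ghirlanda and Guerra [18]. Condition the Gibbs measure on $\mathcal G_\delta$ for one fixed $\delta$. This changes no limiting probability and makes all overlaps bounded.

For a bounded function $A$ of $n$ replicas, Gaussian integration by parts gives

$$\mathbb E\langle A\,\mathcal E_1\rangle=\mathbb E\Big\langle A\Big(\sum_{k=1}^nQ_{1k}-nQ_{1,n+1}\Big)\Big\rangle. \tag{3.3}$$

It also gives

$$\mathbb E\langle\mathcal E_1^2\rangle=\frac{\mathbb E\langle Q_{11}\rangle}{gT^2}+\mathbb E\langle\mathcal E_1(Q_{11}-Q_{12})\rangle .$$

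Since $gT^2\to\infty$, the Cauchy–Schwarz inequality shows that $\mathbb E\langle\mathcal E_1^2\rangle$ is bounded. Together with Eq. (3.2), this implies $\mathbb E\langle|\mathcal E_1-m|\rangle\to0$. Equation (3.3) becomes

$$\mathbb E\langle A\,Q_{1,n+1}\rangle=\frac1n\,\mathbb E\Big\langle A\Big(1-m+\sum_{k=2}^nQ_{1k}\Big)\Big\rangle+o(1). \tag{3.4}$$

Say that replicas $i$ and $j$ share a globule if $Q_{ij}>\frac12$. The overlaps concentrate on $\{0,1\}$, and $\|\rho_i-\rho_j\|^2=Q_{ii}+Q_{jj}-2Q_{ij}$. Sharing a globule is therefore an equivalence relation, with probability tending to one.

Let $A$ be the indicator of a given partition of the first $n$ replicas, with blocks of sizes $n_1,\dots,n_k$. By Eq. (3.4) and symmetry, replica $n+1$ joins block $i$ with limiting conditional probability

$$\frac{n_i-m_0}n. \tag{3.5}$$

It starts a new block with the remaining probability $km_0/n$. By induction on $n$, these rules determine the limiting law of the partition. They define the Chinese restaurant process with parameters $(m_0,0)$, whose block frequencies have the Poisson–Dirichlet law with parameter $m_0$ [19]. For $m_0=0$ there is a single block. This proves (A4) and completes the proof of the theorem.

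In particular, the averaged overlap distribution converges to

$$m_0\,\delta(Q)+(1-m_0)\,\delta(Q-1), \tag{3.6}$$

which is the one-step RSB form. In the three-dimensional limit (1.7), $m_0=v/g$.

## IV. Conclusions

We have determined the size, shape and replica structure of a self-repelling chain in a large random medium. For an ideal chain, the law $R\sim(g\ln V)^{-1/(4-d)}$ of Refs. [2,3] holds, with the Gaussian constant $2\pi$ replaced by $a$.

In three dimensions the ideal chain turns out to be a singular case. Any fixed $0<v<g$ changes the exponent of $\ln V$ from $-1$ to $-1/3$, although the rescaled shape stays the same. Ref. [3] concluded that two ideal chains occupy the same well with probability tending to one. With excluded volume this probability tends to $1-v/g$. The three-dimensional transition occurs at $m_c<1$, so the probability of sharing a globule jumps there. For $v=0$ the transition is at $m=\frac12$.

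The theorem has the following limits.

* Condition (1.6) does not allow $\xi\to0$ or $L\to\infty$ to be taken before the other limits. In particular it requires $\ln N\ll\ln V$, so the many-blob regime of Ref. [7] is not covered.
* Size is measured by the density profile and by $\mathcal C(sR^2)$ at any fixed $s$. We have not excluded that a vanishing fraction of distant monomers affects the second moment of the whole chain.
* We have not treated the critical line $m=m_c$, or the case $m\ge1$ in one dimension.

## Appendix

**Proof of Eq. (2.4).** Let $\Lambda$ be the cube of side $3D$ concentric with the starting cube. For a potential $u$, put

$$\lambda(u)=\sup\Big\{\int u\psi^2-K(\psi):\ \psi\in H_0^1(\Lambda),\ \|\psi\|=1\Big\}.$$

Paths in $\mathcal D$ stay in $\Lambda$. The Feynman–Kac formula and the spectral theorem give

$$E\Big[\exp\int_0^Tu(\mathbf r(t))\,dt;\ \mathcal D\Big]\le|\Lambda|\,e^{T\lambda(u)}. \tag{A1}$$

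Write $W_\xi=\phi_\xi*W$ and $Y=(1-\nabla^2)^{-1}W_\xi$. The stationary Gaussian fields $Y$ and $\nabla Y$ have variances bounded by

$$C\int\frac{e^{-\xi^2k^2}}{1+k^2}\,d^dk\le CG. \tag{A2}$$

Their derivatives have variances at most $CN^3$. Dudley's entropy bound and Gaussian concentration [16] then give

$$\mathbb E\sup_\Lambda\big(Y^2+|\nabla Y|^2\big)\le CG\ln N.$$

Integration by parts shows that $\int W_\xi\psi^2\le\sup|Y|+2\sup|\nabla Y|\,\|\nabla\psi\|$. Maximizing over $\|\nabla\psi\|$, we obtain

$$\mathbb E\lambda(\sigma W_\xi)\le\mathbb E\big[\sigma\sup|Y|+2\sigma^2\sup|\nabla Y|^2\big]\le C\big(\sigma\sqrt{G\ln N}+\sigma^2G\ln N\big). \tag{A3}$$

Equations (A1) and (A3) prove Eq. (2.4).

**Proof of Eq. (2.5).** We average Eq. (A1) over a Gaussian potential and then shift that potential separately for each path. This smoothing device is borrowed from PAC-Bayesian inequalities in statistics [20].

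Put $\sigma^2=1/(\epsilon T)$ and $\eta=\sqrt\epsilon$. By Eq. (A1),

$$E\Big[\mathbb E\,e^{\sigma TW(\rho)-T\lambda(\sigma W_\xi)};\ \mathcal D\Big]\le|\Lambda|. \tag{A4}$$

Fix a path and a function $h\in L^2$, and shift $\sigma W$ by $h$. By the Cameron–Martin formula and Jensen's inequality, the inner average is at least

$$\exp T\Big[\int h\rho-\frac\epsilon2\|h\|^2-\mathbb E\lambda(\phi_\xi*h+\sigma W_\xi)\Big]. \tag{A5}$$

Splitting the kinetic energy into fractions $1-\eta$ and $\eta$ gives

$$\lambda(\phi_\xi*h+\sigma W_\xi)\le\sup_\chi\Big[\int h\,(\phi_\xi*\chi^2)-(1-\eta)K(\chi)\Big]+\eta\,\lambda(\sigma W_\xi/\eta). \tag{A6}$$

We have $\sigma^2G\ln N=\epsilon/(gT)\le C\epsilon$. By Eq. (A3), the mean of the last term in Eq. (A6) is at most $C\sqrt\epsilon$.

Now let $\psi$ minimize

$$(1-\eta)K(\psi)+\frac{\|\rho-\phi_\xi*\psi^2\|^2}{2\epsilon}$$

among normalized functions in $H_0^1(\Lambda)$. A minimizer exists by compactness. Choose $h=(\rho-\phi_\xi*\psi^2)/\epsilon$.

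The functional $K$ is convex in the density $\psi^2$. Compare $\psi^2$ with $(1-t)\psi^2+t\chi^2$ and let $t\downarrow0$. This shows that the supremum in Eq. (A6) is attained at $\chi=\psi$. The bracket in Eq. (A5) is therefore at least

$$(1-\eta)K(\psi)+\frac{\|\rho-\phi_\xi*\psi^2\|^2}{2\epsilon}-C\sqrt\epsilon\ \ge\ (1-\eta)J(\rho)-C\sqrt\epsilon .$$

Substituting in Eq. (A4) gives $E[e^{(1-\eta)TJ};\mathcal D]\le e^{C\sqrt\epsilon\,T}$. Markov's inequality gives Eq. (2.5).

**Fluctuations of the trial density.** We give the argument for $q$. It holds with the same constants for dilations close to the identity.

Under multiplication by $q$, minus the generator of the diffusion becomes

$$\hat h=-\tfrac12\nabla^2-aq^2+a-\kappa .$$

This operator is nonnegative, with simple ground state $q$. Its essential spectrum begins at $a-\kappa>0$, so it has a spectral gap. Let $\hat h^{-1}$ denote its inverse on the orthogonal complement of $q$, extended by zero. Since the potential is bounded,

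$$\hat h^{-1}\le C(1+\hat h)^{-1}\le C(1-\nabla^2)^{-1}.$$

For the stationary diffusion it follows that

$$\mathrm{Var}\Big(\frac1T\int_0^Te^{ik\cdot\mathbf r(u)}du\Big)\le\frac2T\big(e^{ik\cdot x}q,\ \hat h^{-1}e^{ik\cdot x}q\big)\le\frac C{T(1+k^2)} .$$

The last step uses $q\in H^1$. Multiply by $e^{-\xi^2k^2}$ and integrate over $k$. By Plancherel's theorem and Eq. (A2), the mean of $\|\rho-p_z\|^2$ is at most $CG/T$. Since $\rho$ has mean $p_z$ and $\|p_z\|=1$, the mean of $y^2$ is at most $1+CG/T$, as used in Eq. (2.15).
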